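\documentclass[12pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
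\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Sums of squares over $C^*$-algebras]{When positive $C^*$-algebra-valued
noncommutative polynomials are sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jindal, Klep and McCullough showed that positive noncommutative polynomials with
coefficients in $\cB(\cH)$ are sums of squares, and asked whether $\cB(\cH)$ can be
replaced by a $C^*$-algebra $\fB$. We determine all algebras for which it can. In
$g\ge2$ self-adjoint variables, the theorem holds over $\fB$ if and only if every
completely positive map into $\fB$ from an operator system in $M_n$ has a completely
positive extension $M_n\to\fB$. A von Neumann algebra has this property exactly when it
is injective, a separable $C^*$-algebra exactly when it is an algebra of compact
operators, and $C(X)$ exactly when $X$ is an $F$-space. An approximate form of the
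theorem characterizes the weak expectation property.

We also find the optimal constants. Over an injective von Neumann algebra, a positive
polynomial of degree $2d$ is a sum of $g^d$ squares. For $m\times m$ coefficients,
positivity is decided on matrices of size $m(1+g+\dots+g^{d-1})$, except that size $m+1$
is needed when $d=1$ and $g\ge 2m$. Neither bound can be lowered.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A nonnegative polynomial in commuting variables need not be a sum of squares (sos) of
polynomials. For freely noncommuting variables, Helton \cite{Hel02} and McCullough
\cite{McC01} proved that positivity on matrices does force an sos representation.
Jindal, Klep and McCullough \cite{JKM25} established this for coefficients in the
algebra $\cB(\cH)$ of all bounded operators on a Hilbert space. Their theorem has since
been extended to matrix convex sets \cite{JKM26}, free products \cite{JKLM26} and
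rational functions \cite{JKV26}, again with coefficients in $\cB(\cH)$.

Suppose the coefficients of a positive polynomial lie in a $C^*$-subalgebra of
$\cB(\cH)$. Can the coefficients of the squares be found there too? This is the
concluding problem of \cite{JKM25}. We solve it by characterizing the algebras for
which the answer is yes. We also settle two quantitative questions about the main
theorem of \cite{JKM25}: how many squares are needed, and on matrices of what size
positivity has to be tested.

\subsection*{Guide to the introduction}
Subsection~\ref{ssec:notation} fixes terminology. Subsection~\ref{ssec:main} states the
results and compares them with earlier work, and Subsection~\ref{ssec:guide} locates the
proofs.

\subsection{Notation}\label{ssec:notation}
Write $\ax$ for the set of words in $x=(x_1,\dots,x_g)$. There are
$N(d)=1+g+\dots+g^d$ words $w$ of length $|w|\le d$. Throughout,
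$\fB\subseteq\cB(\cH)$ is a $C^*$-algebra, not necessarily unital, and
$\fB\ax=\fB\otimes\C\ax$. The letters are self-adjoint and commute with the
coefficients. The polynomials of degree at most $d$ form the subspace $\fB\ax_d$.

A polynomial $f=\sum F_ww$ is \emph{positive} if
\[
 f(Y)\ =\ \sum F_w\otimes Y^w
\]
is positive semidefinite (psd, written $\succeq0$) for all tuples $Y$ of self-adjoint
matrices of all sizes. This notion does not depend on how $\fB$ is faithfully
represented. We call $f$ \emph{sos over $\fB$} if it is a finite sum $\sum r_i^*r_i$
with $r_i\in\fB\ax$. The same terms apply to matrices of polynomials.

We write $M_n=M_n(\C)$, with matrix units $E_{ab}$, and abbreviate completely positive
to cp. Call $\fB$ \emph{matricially injective} if, for every $n$ and every operator
system $\cS\subseteq M_n$, each cp map $\cS\to\fB$ has a cp extension $M_n\to\fB$.

\subsubsection{Trigonometric polynomials}
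Let $\F_g$ be the free group on $x_1,\dots,x_g$, and give
$\fB[\F_g]=\fB\otimes\C[\F_g]$ the involution with $x_j^*=x_j^{-1}$. In this algebra
positivity refers to tuples of unitary matrices. The number of reduced words of length
at most $d$ is $N_{\rm red}(d)$.

\subsection{Main results}\label{ssec:main}
We use \cite[Theorems 1.1 and 1.3]{JKM25} in the following form.
\begin{quote}
(JKM)\ \emph{A positive element of $\cB(\cH)\ax$, respectively $\cB(\cH)[\F_g]$, of
degree at most $2d$ is a sum of $N(d)$, respectively $N_{\rm red}(d)$, squares of
elements of degree at most $d$.}
\end{quote}
Our first theorem gives the exact range of validity of the self-adjoint statement.

\begin{thm}\label{thm:main}
Fix $g\ge2$. For a $C^*$-algebra $\fB$ the following are equivalent:
\begin{enumerate}[\rm(i)]\itemsep=3pt
\item Every positive $f\in\fB\ax$ is sos over $\fB$;
\item For every $d$, every positive $f\in\fB\ax_{2d}$ equals
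$\sum_{i=1}^{N(d)}r_i^*r_i$ for some $r_i\in\fB\ax_d$;
\item $\fB$ is matricially injective.
\end{enumerate}
These conditions imply, with the bounds in {\rm(JKM)}, that
\begin{enumerate}
\item[\rm(iv)] Every positive $f\in\fB[\F_g]$ is sos over $\fB$.
\end{enumerate}
\end{thm}

In three basic classes the criterion becomes explicit, and it governs the unitary case
too. A compact Hausdorff space is an \emph{$F$-space} if, for each real continuous
function $t$ on it, the sets $\{t>0\}$ and $\{t<0\}$ have disjoint closures.

\begin{thm}\label{thm:classes}
Fix $g\ge2$. Each of the conditions {\rm(i)--(iv)} of Theorem~\ref{thm:main} holds
\begin{enumerate}[\rm(a)]\itemsep=3pt
\item for a von Neumann algebra if and only if it is injective;
\item for a separable $C^*$-algebra if and only if it is isomorphic to a $C^*$-algebra
of compact operators;
\item for $C(X)$, with $X$ compact Hausdorff, if and only if $X$ is an $F$-space.
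\end{enumerate}
\end{thm}

More algebras qualify once a small error is allowed. A unital $C^*$-algebra
$\fB\subseteq\cB(\cH)$, in its universal representation, has Lance's \emph{weak
expectation property} (WEP) if some unital cp map $\cB(\cH)\to\fB^{**}$ fixes $\fB$
pointwise. All unital nuclear $C^*$-algebras have it.

\begin{thm}\label{thm:wep}
Fix $g\ge2$. A unital $C^*$-algebra $\fB$ has the WEP if and only if
$f+\eps\sum_{|w|\le d}w^*w$ is sos over $\fB$ for every $d$, every positive
$f\in\fB\ax_{2d}$ and every $\eps>0$.
\end{thm}

The last two theorems give the optimal constants. Both improve on \cite{JKM25} already
for scalar coefficients.

\begin{thm}\label{thm:count}
Let $\fM$ be a von Neumann algebra. Every sos $f\in\fM\ax_{2d}$, and hence every
positive one if $\fM$ is injective, is a sum of $g^d$ squares of elements of
$\fM\ax_d$. If $\fM$ has a tracial state, then $g^d$ cannot be lowered. If it has none,
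then one square suffices.
\end{thm}

\begin{thm}\label{thm:size}
Let $g\ge2$ and $d,m\ge1$, and put
\[
 \nu\ =\ \begin{cases} m+1&\text{if $d=1$ and $g\ge2m$,}\\
 mN(d-1)&\text{otherwise.}\end{cases}
\]
If $f\in M_m\ax_{2d}$ is psd at all self-adjoint tuples of size $\nu$, then $f$ is
positive. There is an $f=f^*\in M_m\ax_{2d}$ which is psd at all self-adjoint tuples of
size less than $\nu$ and is not positive.
\end{thm}

\begin{remark}
We record some consequences.
\begin{enumerate}[\rm(a)]\itemsep=3pt
\item It is stated without proof in \cite[Section 8]{JKM25} that (JKM) holds over every
von Neumann algebra. By Theorem~\ref{thm:classes}(a), this needs injectivity when
$g\ge2$. Example~\ref{ex:vn} is an explicit quadratic counterexample.
\item The sos theorem holds over the compact operators and over
$\ell^\infty/c_0=C(\beta\N\setminus\N)$, neither of which is injective. For $g\ge2$ it
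fails over every infinite-dimensional separable unital $C^*$-algebra, $C[0,1]$ included.
\item No bound on the size of the test matrices is given in \cite{JKM25}; see
Remark~1.2(c) there. The usual compression argument gives $mN(d)$.
Theorem~\ref{thm:size} gives the exact value, and shows that no bound in terms of
$g\ge2$ and $d\ge1$ exists when $\dim\cH=\infty$.
\end{enumerate}
\end{remark}

\begin{remark}[What's new?]
Deriving squares from a cp extension and its Choi matrix is McCullough's method
\cite{McC01}; see also \cite{JKLM26}. It gives the implication (iii)$\Rightarrow$(ii).
The substance of Theorem~\ref{thm:main} is the converse. We encode an arbitrary linear
matrix inequality (LMI) in one quartic polynomial, a matrix relative of the familiar
$x^2+(1-xy)^2$. Any factorization of this quartic yields an \emph{exact} solution of the
LMI by algebraic operations.

Approximate and weak-$*$ extension properties are well understood. Choi and Effros
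\cite{CE77} described injectivity of von Neumann algebras by finite-dimensional
extension problems. Building on Kirchberg \cite{Kir93}, Farenick, Kavruk and Paulsen
\cite{FKP13} characterized the WEP by certificates for strictly positive trigonometric
polynomials of degree one. See also \cite{FKPT}, and \cite{Lup} for the formulation by
extensions $M_n\to\fB^{**}$. In particular, the unitary part of
Theorem~\ref{thm:classes}(a) is a short step from known results. Exact certificates over
$\fB$ itself are a different matter, as a comparison of Theorems~\ref{thm:classes}(b)
and \ref{thm:wep} shows. The relevance of $F$-spaces to cp extensions goes back to Smith
and Williams \cite{SW88}.

In Theorem~\ref{thm:count} the contribution is the upper bound. The lower bound is the
known rank argument for the top-degree Gram matrix; compare \cite{Har,GV}.
\end{remark}

\subsection{Reader's guide}\label{ssec:guide}
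Section~\ref{sec:gram} turns cp extensions into squares. Section~\ref{sec:two} shows
that two letters account for any number of letters and for matrix coefficients. The
quartic is constructed in Section~\ref{sec:quartic}, and Theorem~\ref{thm:main} follows
in Section~\ref{sec:proof}. Section~\ref{sec:classes} contains the proofs of
Theorems~\ref{thm:classes} and \ref{thm:wep} and two examples. Theorems~\ref{thm:count}
and \ref{thm:size} are proved in Sections~\ref{sec:count} and \ref{sec:size}.

\section{Gram Matrices and Completely Positive Maps}\label{sec:gram}

To treat Theorems~\ref{thm:main} and \ref{thm:wep} together, we fix $C^*$-algebras
$\fB\subseteq\fD\subseteq\cB(\cH)$ and consider three properties of the pair
$(\fB,\fD)$.
\begin{enumerate}\itemsep=3pt
\item[(E)] Every cp map from an operator system $\cS\subseteq M_n$ into $\fB$, for any
$n$, has a cp extension $M_n\to\fD$.
\item[(S$_g$)] Every positive element of $\fB\la x_1,\dots,x_g\ra$ is sos over $\fD$.
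\item[(U$_g$)] Every positive element of $\fB[\F_g]$ is sos over $\fD$.
\end{enumerate}
By Arveson's extension theorem, (E) holds when $\fD=\cB(\cH)$. By Choi's theorem, a
linear map $\psi:M_n\to\fD$ is cp if and only if its \emph{Choi matrix}
$[\psi(E_{ab})]_{a,b}$ is psd. See \cite[Theorems 7.5 and 3.14]{Pau02}.

In the free algebra, degree bounds are automatic.

\begin{lemma}\label{lem:degree}
If $R$ is a matrix over $\fD\ax$ and $\deg R^*R\le2d$, then $\deg R\le d$.
\end{lemma}

\begin{proof}
If $w$ is a longest word with $R_w\ne0$, then the coefficient of $w^*w$ in $R^*R$ is
$R_w^*R_w\neq0$.
\end{proof}

Let $V$ be the column of all words of length at most $d$. By Lemma~\ref{lem:degree}, a
polynomial $f$ of degree at most $2d$ is sos over $\fD$ if and only if $f=V^*GV$ for a
psd \emph{Gram matrix} $G\in M_{N(d)}(\fD)$. In that case $f$ is the sum of the squares
of the $N(d)$ entries of $G^{1/2}V$.

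The full Fock space has an orthonormal basis $(e_w)_{w\in\ax}$, with vacuum
$\Omega=e_\varnothing$ and left creation operators $L_je_w=e_{x_jw}$. Put
$s_j=L_j+L_j^*$ and $\lambda_0(p)=\la p(s)\Omega,\Omega\ra$. Since $s^w\Omega-e_w$ is a
combination of vectors $e_v$ with $|v|<|w|$, the vectors $s^w\Omega$ are linearly
independent. Hence the matrix
\begin{equation}\label{eq:H}
 H\ =\ [\lambda_0(v^*w)]_{|v|,|w|\le d}
\end{equation}
is positive definite.

\begin{prop}\label{prop:suff}
Property {\rm(E)} implies {\rm(S$_g$)} and {\rm(U$_g$)} for every $g$, with the bounds
in {\rm(JKM)}.
\end{prop}

\begin{proof}
Let $f\in\fB\ax_{2d}$ be positive. By (JKM) it has a psd Gram matrix $G$ over
$\cB(\cH)$. The map $\psi(T)=\sum_{v,w}T_{v,w}G_{v,w}$ on $M_{N(d)}$ has Choi matrix
$G$, so it is cp. As $\lambda$ ranges over the linear functionals on $\C\ax$, the
matrices $H_\lambda=[\lambda(v^*w)]_{v,w}$ form a $*$-closed subspace $\mathcal T$
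containing $H$, and
\[
 \psi(H_\lambda)\ =\ (\id\otimes\lambda)(f)\ \in\ \fB .
\]
Apply (E) to the map $T\mapsto\psi(H^{1/2}TH^{1/2})$ on the operator system
$H^{-1/2}\mathcal TH^{-1/2}$, and conjugate back. We obtain a cp map
$M_{N(d)}\to\fD$ that agrees with $\psi$ on $\mathcal T$. Its Choi matrix $G'$ is psd,
and $(\id\otimes\lambda)(V^*G'V)=(\id\otimes\lambda)(f)$ for every $\lambda$. Thus
$f=V^*G'V$.

For trigonometric polynomials use reduced words, and take for $\lambda_0$ the
coefficient of the identity, so that $H=I$.
\end{proof}

\section{Reduction to Two Letters}\label{sec:two}

Matrix algebras over a finitely generated algebra need few generators. This standard
observation lets us use many letters and matrix coefficients.

\begin{prop}\label{prop:two}
Let $g\ge2$ and $n,k\ge1$. If {\rm(S$_g$)} holds, then every positive $n\times n$
matrix $F$ over $\fB\la y_1,\dots,y_k\ra$ equals $R^*R$ for a rectangular matrix $R$
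over $\fD\la y_1,\dots,y_k\ra$. If {\rm(U$_g$)} holds, the same is true for $\fB[\F_k]$
and $\fD[\F_k]$.
\end{prop}

\begin{proof}
Let $(\mathcal P,\mathcal Q)$ be $(\C\ax,\C\la y\ra)$ in the first case and
$(\C[\F_g],\C[\F_k])$ in the second. Fix $\ell\ge\max\{n,2k+3\}$ and number rows and
columns from $0$. We construct a unital $*$-homomorphism
$\pi:\mathcal P\to M_\ell(\mathcal Q)$ whose range contains all the $E_{ab}$. We also
construct $p_1,\dots,p_k\in\mathcal P$, self-adjoint in the first case and unitary in
the second, such that $\pi(p_j)$ is diagonal with $(0,0)$ entry $y_j$. In both cases
$\pi(x_i)=I$ for $i>2$.

In the first case put
\[
 \pi(x_1)=\diag(0,1,\dots,\ell-1),\qquad
 \pi(x_2)=\sum_{j=1}^ky_jE_{jj}+\sum_{a\ne b}E_{ab}.
\]
Each $E_{aa}$ is a polynomial in $\pi(x_1)$, and $E_{ab}=E_{aa}\pi(x_2)E_{bb}$ for
$a\ne b$. Let $p_j$ be the real part of a preimage of
$E_{0j}\pi(x_2)E_{j0}=y_jE_{00}$.

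In the second case, with indices taken modulo $\ell$, put
\[
 \pi(x_1)=\sum_aE_{a+1,a},\qquad \pi(x_2)=\diag(-1,y_1,\dots,y_k,-1,1,\dots,1),
\]
and let $p_j=x_1^{-j}x_2x_1^j$ for $0\le j\le k+1$. The diagonal matrices $I-\pi(p_0)$
and $I-\pi(p_{k+1})$ are supported on $\{0,\dots,k+1\}$ and $\{-k-1,\dots,0\}$. Their
product is therefore $4E_{00}$, and multiplying by powers of $\pi(x_1)$ gives all the
$E_{ab}$.

In either case choose $w_a\in\mathcal P$ with $\pi(w_a)=E_{0a}$, and set
\[
 f\ =\ \sum_{a,b=0}^{n-1}w_a^*\,F_{ab}(p_1,\dots,p_k)\,w_b\ \in\ \fB\otimes\mathcal P .
\]
Then $f$ is positive and $(\id\otimes\pi)(f)=F\oplus0$. By hypothesis
$f=\sum r_i^*r_i$ over $\fD$. Obtain $R$ by stacking the first $n$ columns of the
matrices $(\id\otimes\pi)(r_i)$.
\end{proof}

\section{The Quartic of a Linear Matrix Inequality}\label{sec:quartic}

This section contains the main construction. Fix hermitian $J_1,\dots,J_\ell\in M_n$, a
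self-adjoint $C\in M_n(\fB)$ and a psd $h\in\fB$. Consider the LMI
\begin{equation}\label{eq:lmi}
 C+\sum_{j=1}^\ell J_j\otimes k_j\ \succeq\ 0
\end{equation}
in self-adjoint unknowns $k_j$.

Choose a basis $B_1,\dots,B_{n^2}$ of $M_n$ consisting of hermitian matrices. Introduce
self-adjoint letters $x_{j,a}$, for $j\le\ell$ and $a\le n^2$, and one more self-adjoint
letter $y$. Put $X_j=\sum_aB_ax_{j,a}$ and form the $\ell n\times n$ matrices
\[
 X=\col(X_1,\dots,X_\ell),\qquad J=\col(J_1,\dots,J_\ell),\qquad P=\col(I_n,\dots,I_n).
\]
The rows of $X$ are linearly independent over $\C$. Define
\begin{equation}\label{eq:quartic}
 \beta=X+iJ,\qquad \alpha=P-y\beta,\qquad F\ =\ C+h\,(\alpha^*\alpha+\beta^*\beta).
\end{equation}
Thus $F$ is an $n\times n$ matrix polynomial over $\fB$ of degree at most four.

\begin{lemma}\label{lem:positive}
If \eqref{eq:lmi} has a solution in $\cB(\cH)$ with $-h\preceq k_j\preceq h$ for all
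$j$, then $F$ is positive.
\end{lemma}

\begin{proof}
Let $K=\bigoplus_jI_n\otimes k_j$. In
\[
 \alpha^*K\beta\ =\ \sum_jk_jX_j-\beta^*yK\beta+i\sum_jJ_j\otimes k_j
\]
the first two terms are self-adjoint. Hence
$\alpha^*K\beta-\beta^*K\alpha=2i\sum_jJ_j\otimes k_j$, and so
\begin{align*}
 F\ =\ \Big(C+\sum_jJ_j\otimes k_j\Big)
 &+\tfrac14(\alpha+i\beta)^*(2hI+K)(\alpha+i\beta)\\
 &+\tfrac14(\alpha-i\beta)^*(2hI-K)(\alpha-i\beta).
\end{align*}
All three summands are positive.
\end{proof}

For the converse we need the rigidity of homogeneous squares. If $\Lambda$ is a
homogeneous matrix polynomial of degree $\delta$, write
$\widehat\Lambda=\row(\Lambda_w)_{|w|=\delta}$ for the block row of its coefficients.

\begin{lemma}\label{lem:homog}
Let $\Lambda$ and $\Xi$ be homogeneous matrix polynomials of degree $\delta$, over $\fD$
and $\C$ respectively, and let the rows of $\Xi$ be linearly independent over $\C$. If
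$\Lambda^*\Lambda=h\,\Xi^*\Xi$, then $\Lambda=T\Xi$ for a constant matrix $T$ over
$\fD$ with $T^*T=hI$.
\end{lemma}

\begin{proof}
A word of length $2\delta$ has only one factorization $v^*w$ with $|v|=|w|=\delta$. So
$\widehat\Lambda^*\widehat\Lambda=h\,\widehat\Xi^*\widehat\Xi$. The scalar matrix
$\widehat\Xi$ has a right inverse $\Theta$. From $\widehat\Xi(I-\Theta\widehat\Xi)=0$
we get $\widehat\Lambda(I-\Theta\widehat\Xi)=0$. Take $T=\widehat\Lambda\Theta$.
\end{proof}

\begin{prop}\label{prop:extract}
If $F=R^*R$ for a matrix polynomial $R$ over $\fD$, then \eqref{eq:lmi} has a solution
with all $k_j\in\fD$.
\end{prop}

\begin{proof}
\emph{Step 1: the top degree.} By Lemma~\ref{lem:degree}, $\deg R\le2$. The quartic
part of $F$ is $h(yX)^*(yX)$. By Lemma~\ref{lem:homog}, the quadratic part of $R$ is
$-TyX$ for some $T$ over $\fD$ with $T^*T=hI$. Therefore
\[
 R\ =\ T\alpha+Q+Dy,
\]
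where $D$ is constant and $Q$ has degree at most one and does not involve $y$. Both have
coefficients over $\fD$. Cancelling $h\alpha^*\alpha$ from $F=R^*R$ leaves
\begin{equation}\label{eq:cancel}
 C+h\beta^*\beta\ =\ (Q+Dy)^*(Q+Dy)+(Q+Dy)^*T\alpha+\alpha^*T^*(Q+Dy).
\end{equation}
We sort \eqref{eq:cancel} by the number of occurrences of $y$.

\smallskip
\emph{Step 2: two occurrences.} These terms give
\[
 0\ =\ D^*Dy^2-y^2D^*T\beta-\beta^*T^*Dy^2 .
\]
The words $y^2x_{j,a}$ occur only in the middle term, so $D^*TX=0$. Hence $D^*T=0$.
Then $D^*D=0$, that is, $D=0$.

\smallskip
\emph{Step 3: one occurrence.} With $M=T^*Q$, these terms give
$M^*y\beta+\beta^*yM=0$. Let $M_1$ be the linear part of $M$. Comparing the words that
begin with $x_{j,a}y$ yields
\[
 \widehat{M_1}^{\,*}\beta+\widehat X^*M\ =\ 0 .
\]
The scalar matrix $\widehat X^*$ has a left inverse. Thus $M=Z\beta$ for a constant
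matrix $Z$ over $\fD$.

\smallskip
\emph{Step 4: no occurrence.} The remaining terms read
\[
 C+h\beta^*\beta\ =\ Q^*Q+P^*Z\beta+\beta^*Z^*P .
\]
Compare the quadratic parts. By Lemma~\ref{lem:homog}, the linear part of $Q$ is $SX$
for some $S$ over $\fD$ with $S^*S=hI$. So $Q=R_0+S\beta$ with $R_0$ constant over
$\fD$. Cancelling $h\beta^*\beta$, we arrive at
\begin{equation}\label{eq:last}
 C\ =\ R_0^*R_0+W\beta+\beta^*W^*,\qquad W=R_0^*S+P^*Z .
\end{equation}
Write $W=\row(W_1,\dots,W_\ell)$ with $W_j\in M_n(\fD)$. The coefficient of $x_{j,a}$
in \eqref{eq:last} gives $W_jB_a+B_aW_j^*=0$. Hence $W_jB+BW_j^*=0$ for all $B\in M_n$.
Taking $B=I$ shows that $W_j^*=-W_j$, and then $W_j$ commutes with $M_n$. Consequently
$W_j=\frac i2I_n\otimes k_j$ with $k_j=k_j^*\in\fD$. The constant term of
\eqref{eq:last} now says
\[
 C+\sum_jJ_j\otimes k_j\ =\ R_0^*R_0\ \succeq\ 0.\qedhere
\]
\end{proof}

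\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{prop}\label{prop:nec}
If {\rm(S$_g$)} holds for some $g\ge2$, then {\rm(E)} holds.
\end{prop}

\begin{proof}
Let $\cS\subsetneq M_n$ be an operator system and $\varphi:\cS\to\fB$ a cp map. Choose
hermitian contractions $t_1,\dots,t_\ell$ that form a basis of a complement of $\cS$.
Let $\varphi_0$ be the linear extension of $\varphi$ that vanishes at each $t_j$. Let
$\lambda_j$ be the linear functional that vanishes on $\cS$ and has
$\lambda_j(t_i)=\delta_{ij}$. All these maps preserve adjoints. Put
\[
 C=[\varphi_0(E_{ab})]_{a,b},\qquad J_j=[\lambda_j(E_{ab})]_{a,b},\qquad h=\varphi(I).
\]
The linear extension of $\varphi$ with $t_j\mapsto k_j$ has Choi matrix
$C+\sum_jJ_j\otimes k_j$. So it is cp exactly when \eqref{eq:lmi} holds.

Arveson's theorem gives a cp extension $\psi:M_n\to\cB(\cH)$. The operators $\psi(t_j)$
solve \eqref{eq:lmi}, and they lie between $-h$ and $h$ because
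$-I\preceq t_j\preceq I$. By Lemma~\ref{lem:positive}, the polynomial $F$ of
\eqref{eq:quartic} is positive. By Proposition~\ref{prop:two}, it factors over $\fD$.
Proposition~\ref{prop:extract} now gives a solution of \eqref{eq:lmi} in $\fD$, and
hence a cp extension $M_n\to\fD$.
\end{proof}

Take $\fD=\fB$. Proposition~\ref{prop:suff} shows that (iii) implies (ii) and (iv).
Clearly (ii) implies (i), and (i) implies (iii) by Proposition~\ref{prop:nec}. This
proves Theorem~\ref{thm:main}.\qed

\section{Proofs of Theorems~\ref{thm:classes} and \ref{thm:wep}}\label{sec:classes}

In the proofs of this section $g\ge2$.

\subsection{The weak expectation property}
Kirchberg's theorem says that a unital $C^*$-algebra $\fB$ has the WEP if and only if
the minimal and maximal $C^*$-norms agree on $\fB\otimes C^*(\F_g)$. See
\cite[Proposition 1.1]{Kir93}, and \cite[Lemma 4.2]{FKP13} for the passage from
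$\F_\infty$ to $\F_g$.

\begin{lemma}\label{lem:wep}
Let $\fB$ be unital and $\fD=\fB^{**}$. Then each of {\rm(E)}, {\rm(S$_g$)} and
{\rm(U$_g$)} is equivalent to the WEP.
\end{lemma}

\begin{proof}
Composing an Arveson extension with a weak expectation shows that the WEP implies (E).
By Propositions~\ref{prop:suff} and \ref{prop:nec}, it remains to deduce the WEP from
(U$_g$). Let $p\in\fB[\F_g]$ have minimal norm $c$. Then $c^2-p^*p$ is positive, hence
sos over $\fB^{**}$. Let $\rho$ and $\sigma$ be commuting unital representations of
$\fB$ and $C^*(\F_g)$. The normal extension of $\rho$ to $\fB^{**}$ still commutes with
$\sigma$. Applying it and $\sigma$ to the sos representation gives
$\|(\rho\cdot\sigma)(p)\|\le c$. So the two norms agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wep}]
By Lemma~\ref{lem:wep}, it suffices to show that $f\in\fB\ax_{2d}$ is sos over
$\fB^{**}$ if and only if $f+\eps V^*V$ is sos over $\fB$ for all $\eps>0$.

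Suppose $f$ has a psd Gram matrix over $\fB^{**}$. That matrix is a weak-$*$ limit of
psd matrices over $\fB$. So $f$ lies in the weak closure of the convex set
$\{V^*GV:0\preceq G\in M_{N(d)}(\fB)\}$, and hence in its norm closure. A self-adjoint
element of $\fB\ax_{2d}$ with small enough coefficients equals $V^*EV$ for some $E=E^*$
over $\fB$ with $\|E\|\le\eps$. Thus $f+\eps V^*V=V^*(G+E+\eps I)V$ is sos over $\fB$.

Conversely, let $f+\eps V^*V=V^*G_\eps V$ with $G_\eps\succeq0$. Choose $c>0$ with
$H\succeq cI$ in \eqref{eq:H}. The map with Choi matrix $G_\eps$ is positive, so
\[
 c\sum_w(G_\eps)_{w,w}\ \preceq\ (\id\otimes\lambda_0)(f+\eps V^*V).
\]
Hence $G_\eps$ stays bounded as $\eps\to0$. Any weak-$*$ cluster point is a psd Gram
matrix for $f$ over $\fB^{**}$.
\end{proof}

\subsection{Separating positive and negative parts}
Exact certificates face a second obstruction, which is present even for nuclear
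algebras. For a self-adjoint $t$, write $t=t_+-t_-$ as usual.

\begin{lemma}\label{lem:sep}
Suppose every positive element of $\fB[\F_g]$ is sos over $\fB$. If $h,t\in\fB$ are
self-adjoint and commute, then there is a $v\in\fB$ with $vt_+=h^2t_+$ and $t_-v=0$.
\end{lemma}

\begin{proof}
Let $e\in\cB(\cH)$ be the spectral projection of $t$ for $(0,\infty)$, and let $z$ be a
unitary letter. Put $q=e(z-2)+(1-e)(2z-1)$ and $r=h\row(q,t)$. Since
\[
 q^*q=5-2z-2z^{-1},\qquad tq=t_+(z-2)-t_-(2z-1),
\]
the positive $2\times2$ matrix $r^*r$ has coefficients over $\fB$. By
Proposition~\ref{prop:two}, $r^*r=R^*R$, where $R$ has two columns $R_1,R_2$ of Laurent
polynomials over $\fB$. The row $r$ annihilates
\[
 \col\big(t_+^2,\,-(z-2)t_+\big)\qquad\text{and}\qquad\col\big(t_-^2,\,(2z-1)t_-\big),
\]
and therefore so does $R$. Evaluating at $z=2$ and at $z=\frac12$ gives
$R_1(2)t_+^2=0$ and $R_1(\frac12)t_-^2=0$. Hence $R_1(2)t_+=0$ and
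$R_1(\frac12)t_-=0$.

Differentiate the Laurent identity $R_1^*R_1=h^2(5-2z-2z^{-1})$ at $z=2$. Since
$R_1^*(2)=R_1(\frac12)^*$, we obtain
\[
 (R_1^*)'(2)\,R_1(2)+R_1(\tfrac12)^*\,R_1'(2)\ =\ -\tfrac32h^2 .
\]
So $v=-\frac23R_1(\frac12)^*R_1'(2)$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By Theorem~\ref{thm:main}, it suffices in each case to show that the stated condition
implies (iii) and follows from (iv).

\smallskip
(a) An injective algebra is matricially injective. Conversely, (iv) gives the WEP by
Lemma~\ref{lem:wep}. A von Neumann algebra $\fB$ with the WEP is injective: compose a
weak expectation with the canonical $*$-homomorphism $\fB^{**}\to\fB$.

\smallskip
(b) A $C^*$-algebra $\fB$ of compact operators is isomorphic to a $c_0$-sum
$\bigoplus K(\cH_i)$, which is an ideal in the injective algebra $\prod\cB(\cH_i)$.
Given a cp map $\varphi:\cS\to\fB$, choose a cp extension
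$\psi:M_n\to\prod\cB(\cH_i)$. For $T\succeq0$ we have
$0\preceq\psi(T)\preceq\|T\|\varphi(I)$. Ideals are hereditary, so $\psi$ maps into
$\fB$.

Conversely, suppose $\fB$ satisfies (iv) and is not isomorphic to an algebra of compact
operators. Then the spectrum of some psd $h\in\fB$ has an accumulation point $\mu>0$;
see \cite[4.7.20]{Dix77}. Choose distinct spectral values $\mu_n\to\mu$ with
$\mu_n\ne\mu$ and $\mu_n\ge\mu/2$. Let $\rho_n$ be a state of $\fB$ that extends
evaluation at $\mu_n$ on $C^*(h)$.

Given $A\subseteq\N$, choose a real continuous function $\tau$ with $\tau(0)=0$, with
$\tau(\mu_n)=1/n$ for $n\in A$, and with $\tau(\mu_n)=-1/n$ for $n\notin A$. Let $v_A$
be given by Lemma~\ref{lem:sep} for $t=\tau(h)$. Since $C^*(h)$ lies in the
multiplicative domain of $\rho_n$, we have $\rho_n(v_A)=\mu_n^2$ for $n\in A$ and
$\rho_n(v_A)=0$ otherwise. Thus $\|v_A-v_{A'}\|\ge\mu^2/4$ for $A\ne A'$, and $\fB$ is
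not separable.

\smallskip
(c) If $C(X)$ satisfies (iv), then Lemma~\ref{lem:sep} with $h=1$ gives a continuous
function equal to $1$ on $\{t>0\}$ and to $0$ on $\{t<0\}$. So $X$ is an $F$-space.

Conversely, let $X$ be an $F$-space. Seever's theorem \cite[Theorem 1.1]{See68} says
that if real functions $a_i,b_j\in C(X)$, $i,j\in\N$, satisfy $a_i\le b_j$ for all
$i,j$, then some $k\in C(X)$ satisfies $a_i\le k\le b_j$ for all $i,j$. Let
$\varphi:\cS\to C(X)$ be positive and let $t=t^*\in M_n\setminus\cS$. As $\cS$ is
separable, there is a real $k\in C(X)$ with $\varphi(s)\le k\le\varphi(s')$ whenever
$s,s'\in\cS$ and $s\preceq t\preceq s'$. Then $s+ct\mapsto\varphi(s)+ck$ is a positive
map on $\cS+\C t$. Finitely many such steps give a positive extension to $M_n$. It is cp
because $C(X)$ is commutative \cite[Theorem 3.9]{Pau02}.
\end{proof}

\subsection{Two quadratic examples}
Each of the two obstructions can be seen by hand in degree two.

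\begin{example}\label{ex:vn}
Let $g=2$, and let $\fM$ be the von Neumann algebra generated by $s_1,s_2$ on Fock
space. Let $P_\Omega=I-L_1L_1^*-L_2L_2^*$ be the vacuum projection and put
$q_j=x_j-L_j-2L_j^*$. Then
\[
 f\ :=\ \sum_{j=1}^2(x_j-s_j)(x_j-2s_j)\ =\ q_1^*q_1+q_2^*q_2+2P_\Omega ,
\]
so $f\in\fM\ax_2$ is positive. Let $s_j'$ be the sum of the $j$th right creation
operator and its adjoint. It commutes with $\fM$, and
$s_j'\Omega=s_j\Omega=e_{x_j}$. So the inclusion of $\fM$ and $x_j\mapsto\frac32s_j'$
define a $*$-representation $\pi$ of $\fM\ax$. As
$\la\pi(f)\Omega,\Omega\ra=-\frac12$, the polynomial $f$ is not sos over $\fM$.
\end{example}

\begin{example}\label{ex:cont}
Let $\fB=M_2(C[-1,1])$, with coordinate function $t$, and in one letter $x$ let
\[
 f\ =\ \begin{pmatrix}x^2+1&tx-i|t|\\ tx+i|t|&t^2\end{pmatrix}.
\]
For each fixed $t$ this is $r^*r$ with $r=\row(x\pm i,t)$, so $f$ is positive. If $f$
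were sos over $\fB$, then by Lemma~\ref{lem:degree} we would have $f=R^*R$ with
$R=\row(ax+b,c)$, for continuous vector functions $a,b,c$. From $a^*a=1$, $a^*c=t$ and
$c^*c=t^2$ we get $c=ta$. Then $t\,b^*a=-i|t|$, which contradicts the continuity of
$b^*a$.
\end{example}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

We reduce the number of squares by refactoring with respect to a single letter. The tool
is the following standard consequence of outer factorization.

\begin{lemma}\label{lem:FR}
Let $\mathfrak N\subseteq\cB(\cK)$ be a von Neumann algebra. If
$P\in\mathfrak N[t]$ is psd for all real $t$, then $P=R^*R$ for some
$R\in\mathfrak N[t]$.
\end{lemma}

\begin{proof}
Let $\deg P\le2\delta$ and $z=(t-i)/(t+i)$. Then $(1+t^2)^{-\delta}P(t)=Q(z)$ for a
Laurent polynomial $Q$ over $\mathfrak N$ of degree at most $\delta$, which is psd on
the circle. By Rosenblum's theorem (\cite{Ros68}; see \cite[Theorem 2.1]{DR10}),
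$Q=A^*A$ on the circle for an outer polynomial $A\in\cB(\cK)[z]$ of degree at most
$\delta$. Outer means that $AH^2(\cK)$ is dense in $H^2(\cK_0)$ for a closed subspace
$\cK_0\subseteq\cK$, which is then the closure of the range of $A(0)$. Using the polar
decomposition of $A(0)$, we may assume $A(0)\succeq0$.

This normalized factor is unique. Indeed, if $A'$ is another, then $A\xi\mapsto A'\xi$
extends to a unitary $H^2(\cK_0)\to H^2(\cK_0')$ that intertwines the shifts. It is
therefore given by a constant unitary $u:\cK_0\to\cK_0'$. Since $A'(0)=uA(0)$ and both
$A(0)$ and $A'(0)$ are psd, they are equal and $u$ is the identity.

It follows that $wAw^*=A$ for every unitary $w$ in the commutant of $\mathfrak N$. So
$A$ has coefficients in $\mathfrak N$. Take $R(t)=(t+i)^\delta A(z)$.
\end{proof}

Let $f=\sum r_i^*r_i\in\fM\ax_{2d}$. By Lemma~\ref{lem:degree}, $\deg r_i\le d$. Let
$U$ be the column of words of length at most $d$ that do not begin with $x_1$, the empty
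word included. It has $N(d)-N(d-1)=g^d$ entries. Every word of length at most $d$ is a
power of $x_1$ times an entry of $U$. Hence $r_i=\rho_i(x_1)U$ for rows $\rho_i$ over
$\fM[t]$. Lemma~\ref{lem:FR}, applied in $M_{g^d}(\fM)$, gives
$\sum\rho_i^*\rho_i=R^*R$ with $R$ square of size $g^d$. Thus
\[
 f\ =\ \big(R(x_1)U\big)^*\big(R(x_1)U\big)
\]
is a sum of $g^d$ squares. The entries of $R(x_1)U$ have degree at most $d$ by
Lemma~\ref{lem:degree}. If $\fM$ is injective, this applies to every positive $f$, by
Proposition~\ref{prop:suff}.

Suppose $\sum_{|w|=d}w^*w=\sum_{i=1}^kr_i^*r_i$. The degree $d$ coefficients of the
$r_i$ form a $k\times g^d$ matrix $T$ over $\fM$ with $T^*T=I$, so that
$TT^*\preceq I_k$. If $\fM$ has a tracial state, taking traces gives $g^d\le k$.

If $\fM$ has no tracial state, then it is properly infinite. It then contains isometries
$u_1,u_2,\dots$ with orthogonal ranges, and $\sum r_i^*r_i=r^*r$ for
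$r=\sum u_ir_i$.\qed

\section{Proof of Theorem~\ref{thm:size}}\label{sec:size}

A \emph{pair} $(Y,\gamma)$ consists of a self-adjoint $g$-tuple $Y$ on a
finite-dimensional Hilbert space $\cK$ and a vector
$\gamma=(\gamma_1,\dots,\gamma_m)\in\C^m\otimes\cK$. Its \emph{size} is $\dim\cK$. We
call the case $d=1$, $g\ge2m$ \emph{exceptional}. By taking direct sums with zero, one
sees that a polynomial which is psd in one size is psd in all smaller sizes.

\subsection{Size \texorpdfstring{$\nu$}{nu} suffices}
Let $f=\sum F_ww$ be psd in size $\nu$, and put $G=[F_{v^*w}]_{|v|=|w|=d}$. Given any
pair $(Y,\gamma)$, let $\Pi$ be the projection onto the span of the vectors
$Y^w\gamma_a$ with $|w|<d$. Let $Y'$ be the compression of $Y$ to this span, whose
dimension is at most $\nu$. Then $(Y')^w\gamma_a=\Pi Y^w\gamma_a$ for $|w|\le d$. A word
of length less than $2d$ can be written as $v^*w$ with $|v|<d$ and $|w|\le d$. Hence
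\[
 \la f(Y)\gamma,\gamma\ra\ =\ \la f(Y')\gamma,\gamma\ra+\la(G\otimes I)\eta,\eta\ra,
 \qquad \eta=\big((I-\Pi)Y^w\gamma_a\big)_{|w|=d,\,a\le m}.
\]
So it suffices to prove $G\succeq0$.

Call an array $\theta=(\theta_{w,a})_{|w|=d,\,a\le m}$ of vectors in a
$\nu$-dimensional Hilbert space \emph{admissible} if it is a limit of arrays
$(Y^w\gamma_a)$ coming from pairs on that space. Replacing $Y$ by $tY$ in the hypothesis
and letting $t\to\infty$ shows that $\la(G\otimes I)\theta,\theta\ra\ge0$ for admissible
$\theta$. It therefore remains to show the following: for every scalar array
$(c_{w,a})$ there is a unit vector $e$ such that $(c_{w,a}e)$ is admissible.

Let $\cK$ be the direct sum of $m$ copies of the Fock space truncated at length $d-1$.
It has an orthonormal basis $e_{u,a}$, for $|u|<d$ and $a\le m$, and is graded by $|u|$.
Let $\cE$ be its top layer, spanned by the $e_{u,a}$ with $|u|=d-1$. Define linear
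functionals $c_j:\cE\to\C$ by $c_j(e_{u,a})=c_{x_ju,a}$.

In the exceptional case $\cK=\cE$. Adjoin a new unit vector $e$ and set $c_j(e)=0$. On
$\cE\oplus\C e$, the pair $Y_j=ec_j+c_j^*e^*$, $\gamma_a=e_{\varnothing,a}$ has
$Y_j\gamma_a=c_{x_j,a}e$, as required.

In all other cases $\dim\cK=\nu$. We claim that
\begin{equation}\label{eq:adm}
 \theta_{x_ju,a}\ =\ Z_j\zeta e_{u,a}
\end{equation}
is admissible whenever $\zeta$ is invertible on $\cE$ and the $Z_j$ are self-adjoint on
$\cE$. Extend $\zeta$ by the identity, and the $Z_j$ by zero, to $\cK$. With $L_j$ now
denoting the creation operators compressed to $\cK$, put
\[
 C_j=\zeta L_j\zeta^{-1},\qquad Y_j=C_j+C_j^*+tZ_j,\qquad
 \gamma_a=t^{-1}\zeta e_{\varnothing,a}.
\]
The operator $C_j$ raises the grade by one, $C_j^*$ lowers it by one, and $Z_j$ vanishes
below the top layer. So for $|u|=d-1$ we have
$tY^u\gamma_a=\zeta e_{u,a}+\xi_{u,a}$, where $\xi_{u,a}\perp\cE$ does not depend on
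$t$. Hence $Y_jY^u\gamma_a\to Z_j\zeta e_{u,a}$ as $t\to\infty$, which proves the
claim.

The real dimension of $\cE$ is $2mg^{d-1}$, which exceeds $g$ outside the exceptional
case. So there is a unit vector $e\in\cE$ for which $c_1(e),\dots,c_g(e)$ are all real.
Let $Q=I-ee^*$ and, for $\eps>0$, take
\[
 \zeta=\eps\,ee^*+Q,\qquad Z_j=\eps^{-1}c_j(e)\,ee^*+ec_jQ+Qc_j^*e^* .
\]
Then $Z_j=Z_j^*$ and $Z_j\zeta=ec_j+\eps\,Qc_j^*e^*$. Letting $\eps\to0$ in
\eqref{eq:adm} shows that $(c_{w,a}e)$ is admissible.

\subsection{No smaller size suffices}
Let $\cR_k$ be the space of $1\times m$ rows over $\C\ax_k$. A pair $(Y,\gamma)$ on
$\cK$ determines the \emph{evaluation} $\sigma:\cR_d\to\cK$, $\sigma(p)=p(Y)\gamma$.
Evaluations, and hence their limits, satisfy
\begin{equation}\label{eq:sym}
 \la\sigma(x_jp),\sigma(q)\ra\ =\ \la\sigma(p),\sigma(x_jq)\ra
 \qquad(p,q\in\cR_{d-1}).
\end{equation}
Fix a nonzero limit of evaluations $\sigma_0$, to be specified below. Let $(p_i)$ be a
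basis of its kernel and put
\[
 f_\eps\ =\ \sum_ip_i^*p_i-\eps\sum_{|w|\le d}I_m\,w^*w .
\]
For a pair with evaluation $\sigma$ we have
$\la f_\eps(Y)\gamma,\gamma\ra=\sum_i\|\sigma(p_i)\|^2-\eps\|\sigma\|_2^2$, where
$\|\cdot\|_2$ is the Hilbert--Schmidt norm for the monomial basis of $\cR_d$. Taking
$\sigma$ near $\sigma_0$ shows that $f_\eps$ is not positive for any $\eps>0$.

Suppose that no $f_\eps$ with $\eps>0$ is psd in size $\nu-1$. By normalization and
compactness, there are evaluations $\sigma_k$, $k\ge1$, into $\C^{\nu-1}$ that converge
to a nonzero map $\sigma$ vanishing on $\ker\sigma_0$. We choose $\sigma_0$ so that this
is impossible.

Outside the exceptional case, let $\sigma_0$ come from a pair $(Y,\gamma)$ on $\C^\nu$
such that $\sigma_0$ maps $\cR_{d-1}$ onto $\C^\nu$ and $Y$ is irreducible. Such a pair
exists. The first condition is open, and it holds for the truncated Fock pair
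$Y_j=L_j+L_j^*$, $\gamma_a=e_{\varnothing,a}$. The second is achieved by a small
perturbation that gives $Y_1$ simple spectrum and leaves $Y_2$ with no zero entry in an
eigenbasis of $Y_1$. Now $\sigma=\Lambda\sigma_0$ for some nonzero
$\Lambda:\C^\nu\to\C^{\nu-1}$. By \eqref{eq:sym}, $\Lambda^*\Lambda$ commutes with each
$Y_j$. So it is a nonzero multiple of the identity, although its rank is less than
$\nu$. This is a contradiction.

In the exceptional case, identify $\cR_0$ with $\C^m$. Choose linear functionals
$c_1,\dots,c_g$ on $\C^m$ that include all coordinate functionals and their multiples by
$i$. Then $c_1(p),\dots,c_g(p)$ are all real only for $p=0$. Put
\[
 \sigma_0\Big(q_0+\sum_jx_jq_j\Big)\ =\ \sum_jc_j(q_j)\,e\qquad(q_j\in\cR_0).
\]
This is the limit, as $t\to\infty$, of the evaluations of $(tY,\gamma/t)$, where
$(Y,\gamma)$ is the pair of size $m+1$ from the previous subsection. So $\sigma$ is given
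by the same formula, with $e$ replaced by some nonzero $\xi\in\C^m$.

The restriction of $\sigma_k$ to $\cR_0$ is a linear map $\C^m\to\C^m$. Whether it is
invertible or not, there is a unit vector $u_k$ with $\sigma_k(u_k)=\tau_k\xi$ and
$\tau_k\ge0$. If $Y^{(k)}$ is the tuple underlying $\sigma_k$, then
\[
 \la\sigma_k(x_ju_k),\xi\ra\ =\ \tau_k\la Y_j^{(k)}\xi,\xi\ra
\]
is real. Along a subsequence, $u_k$ tends to a unit vector $u$. In the limit,
$c_j(u)\|\xi\|^2$ is real for every $j$. This contradicts the choice of the $c_j$.\qed

\section{Concluding remark and a problem}

The hypothesis $g\ge2$ cannot be dropped from Theorem~\ref{thm:main}. In one variable
the sos theorem holds over every von Neumann algebra by Lemma~\ref{lem:FR}, although it
still fails over some $C^*$-algebras by Example~\ref{ex:cont}.

For trigonometric polynomials our answer is less complete than for self-adjoint
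variables. Matricial injectivity is always sufficient, and it is necessary in the three
classes of Theorem~\ref{thm:classes}. We leave open whether condition (iv) of
Theorem~\ref{thm:main} implies matricial injectivity for every $C^*$-algebra.

\end{document}
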